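\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{conj}[thmintro]{Conjecture}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] {#1} \end{enumerate}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\fdeg}{\mathrm{fdeg}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{Formal degrees of unipotent representations via Euler characteristics}
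\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a reductive $p$-adic group that splits over an unramified extension, Feng, Opdam and
Solleveld expressed the formal degrees and Plancherel densities of unipotent representations
through adjoint $\gamma$-factors, as predicted by Hiraga, Ichino and Ikeda.

We deduce their theorem from its supercuspidal case by an induction which is the same for all
groups. The inductive step compares a residue in one variable with an Euler characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be a non-archimedean local field and let $G = \mc G(K)$, where $\mc G$ is a connected
reductive $K$-group that becomes split over an unramified extension. An irreducible smooth
$G$-representation is unipotent if it contains the inflation of a cuspidal unipotent
representation of the reductive quotient of some parahoric subgroup. Such representations have
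a local Langlands correspondence $\pi \mapsto (\phi_\pi,\rho_\pi)$. It is due to Kazhdan and
Lusztig \cite{KaLu} and Lusztig \cite{Lus3} for adjoint groups, and to Solleveld \cite{Sol1} in
general.

For a Levi subgroup $M$ of $G$, let $A_M$ be its maximal split central torus. For an
L-parameter $\phi$ of $M$ we put $S_\phi^\sharp = \pi_0 (Z_{(M/A_M)^\vee}(\phi))$. The adjoint
representation of ${}^L M$ on $\Lie G^\vee / \Lie Z(M^\vee)^{\mathbf W_K}$ is called
$\Ad_{G^\vee,M^\vee}$, or $\Ad_{G^\vee}$ when $M = G$. The measures below are specified in
Section \ref{sec:background}.

\begin{conj}\label{conj:HII} \textup{\cite[\S 1.4--1.5]{HII}}
\enuma{
\item If $\pi$ is an irreducible $G$-representation, square-integrable modulo centre, then
\begin{equation}\label{eq:HII}
\fdeg (\pi) = \dim (\rho_\pi) \, |S^\sharp_{\phi_\pi}|^{-1} \,
|\gamma (0,\Ad_{G^\vee} \circ \phi_\pi,\psi)| .
\end{equation}
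\item Let $P = MU$ be a parabolic subgroup and $\pi$ an irreducible $M$-representation,
square-integrable modulo centre, with orbit $\mc O$ under unitary unramified twists. Up to a
constant $c_M$, the Plancherel density at $I_P^G (\pi)$ equals
\[
\dim (\rho_\pi) \, |S^\sharp_{\phi_\pi}|^{-1} \,
|\gamma (0,\Ad_{G^\vee,M^\vee} \circ \phi_\pi,\psi)| \, \mr d \mc O (\pi) .
\]
}
\end{conj}

Our purpose is to give a simpler proof of the main result of Feng, Opdam and Solleveld
\cite{FOS2}, for the same correspondence and with the same normalizations.

\begin{thmintro}\label{thm:main}
Let $G$ be as above.
\enuma{
\item Formula \eqref{eq:HII} holds whenever $\pi$ is unipotent.
\item For unipotent $\pi$, Conjecture \ref{conj:HII}.b holds with $c_M = 1$. More precisely,
\[
\mr d \mu_{Pl} (I_P^G (\pi)) = \pm \dim (\rho_\pi) \, |S^\sharp_{\phi_\pi}|^{-1} \,
\gamma (0,\Ad_{G^\vee,M^\vee} \circ \phi_\pi,\psi) \, \mr d \mc O (\pi) .
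\]
}
\end{thmintro}

The proof in \cite{FOS2} starts from two results of Opdam: part (a) for adjoint groups
\cite{Opd2}, and part (b) up to rational constants \cite{Opd3}. Behind these lie the
classification of spectral transfer morphisms and separate determinations of the constants for
exceptional and classical types \cite{Ree,CKK,CiOp}. The formula is then carried from adjoint
to semisimple to reductive groups by comparing Hecke algebras.

We use neither result of Opdam, and no spectral transfer morphisms. The only formal degrees that
we take as known are those of supercuspidal representations \cite{FOS1}, which \cite{FOS2} needs
too. They are explicit quotients of a dimension by a volume, and they serve to pin down the
correspondence on the cuspidal level. That case and the construction of the correspondence
rest on classification, and we do not reprove them. From there on our argument is uniform.

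Here is the idea. Suppose that $G$ has compact centre and that $P = MU$ is maximal. We compute
in the Grothendieck group of $M$ modulo properly induced representations.
\begin{itemize}
\item By the Plancherel formula and Cauchy's theorem, the Jacquet module of
$\sum_\delta \fdeg (\delta) \, \delta$, summed over the unipotent discrete series, is given by
the residues of a $\mu$-function in one variable (Lemma \ref{lem:residue}).
\item If we replace $\fdeg (\delta)$ by its conjectural value, that Jacquet module is given by
Euler characteristics of subvarieties of $G^\vee / P^\vee$ (Proposition \ref{prop:jacquet}).
\item The Poincar\'e--Hopf theorem shows that these Euler characteristics match the residues
(Proposition \ref{prop:euler}). This is the main calculation, and it explains the factor
$|S_\phi^\sharp|^{-1}$.
\item These Jacquet modules detect every combination of non-supercuspidal discrete series
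(Lemma \ref{lem:detect}).
\end{itemize}

Several ingredients have precedents. Formal degrees were expressed as iterated residues by Opdam
\cite{Opd1} and Heiermann \cite{Hei}. Wang \cite{Wan} applied this to \eqref{eq:HII} for generic
discrete series with cuspidal support on a maximal Levi subgroup. The idea of replacing a
residue calculus by geometry of the dual group comes from the work of Kazhdan and Okounkov on
Eisenstein series \cite{KaOk}. Lemma \ref{lem:milnor} is a weighted logarithmic Gauss--Bonnet
formula, akin to the one conjectured by Aluffi and proved by Liao \cite{Lia} for a class of
free divisors. The last two steps of Lemma \ref{lem:detect} adapt arguments from \cite{BDK} and
\cite{EvMi}.

\section{Background on harmonic analysis}
\label{sec:background}

Let $q$ be the cardinality of the residue field of $K$. Conjecture \ref{conj:HII} is
independent of the additive character $\psi$ \cite[Lemmas 1.1 and 1.3]{HII}, and we take $\psi$
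of order $-1$. The Haar measure of \cite{HII} then gives a parahoric subgroup $P_{\mf f}$, with
finite reductive quotient $\overline{P_{\mf f}}$, the volume
\begin{equation}\label{eq:vol}
\vol (P_{\mf f}) = |\overline{P_{\mf f}}| \, q^{-\dim \overline{P_{\mf f}} / 2} .
\end{equation}
The same rule applies to $M$, $A_M$ and $M/A_M$. On the last group it yields the quotient
measure, which we use for formal degrees.

Let $X_\nr (M)$ be the group of unramified characters of $M$, and $\Pi_2 (M)$ the set of
irreducible $M$-representations that are square-integrable modulo centre. We extend $\fdeg$ to
the unramified twists of these, as a twist-invariant function. The measure $\mr d \mc O$ on
$\Pi_2 (M)$ is locally the pullback, along the central character, of the dual Haar measure on
the unitary dual of $A_M$.

Let $M \overline U$ be opposite to $P = MU$. We normalize $\mr d u \, \mr d \bar u$ so that
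$\mr d g = \mr d u \, \mr d m \, \mr d \bar u$ near the identity. The composition
$J_{P|\overline P} J_{\overline P|P}$ of the standard intertwining operators on $I_P^G (\pi)$ is
a scalar $\mu_M^G (\pi)^{-1}$, rational on each $X_\nr (M)$-orbit. Put $W(M) = N_G (M)/M$. With
these conventions Harish-Chandra's Plancherel formula \cite[Th\'eor\`eme VIII.1.1]{Wal} reads
\begin{equation}\label{eq:plancherel}
f(1) = \sum_M |W(M)|^{-1} \int_{\Pi_2 (M)} \tr I_P^G (\pi)(f) \; \mu_M^G (\pi) \, \fdeg (\pi)
\, \mr d \mc O (\pi) ,
\end{equation}
where $M$ runs over the Levi subgroups up to conjugacy. Thus the Plancherel density is the
$W(M)$-invariant measure $\mu_M^G \, \fdeg \, \mr d \mc O$.

If $\sigma$ is a supercuspidal representation of a Levi subgroup $L \subset M$ and $\pi$ is a
subquotient of its parabolic induction to $M$, then by \cite[\S IV.3]{Wal}
\begin{equation}\label{eq:mult}
\mu_M^G (t \otimes \pi) = (\mu_L^G / \mu_L^M)(t \otimes \sigma) \quad (t \in X_\nr (M)) ,
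\qquad \mu_L^G = \mr{const} \cdot \prod\nolimits_{L'} \mu_L^{L'} .
\end{equation}
Here $L'$ runs over the Levi subgroups in which $L$ is maximal. For $b > 0$ we write
\[
\mu_b (x) = \frac{(1-x)^2}{(1 - bx)(1 - b^{-1} x)} , \qquad
\text{so that } \mu_b (0) = \mu_b (\infty) = 1 .
\]

\begin{lem}\label{lem:hecke}
Let $\sigma$ be a supercuspidal unipotent $L$-representation. For a suitable unitary basepoint
$X_\nr (L) \sigma$ is a torus with a root system $\Sigma$, and on this torus
\[
\mu_L^G = \prod\nolimits_{\alpha \in \Sigma^+} \mu_{b_\alpha}(\alpha) \, \mu_{b'_\alpha}(-\alpha)
\qquad \text{for some } b_\alpha, b'_\alpha > 0 .
\]
\end{lem}
\begin{proof}
The Bernstein block of $(L,\sigma)$ has a type $(\hat P_{\mf f},\tau)$, where $\hat P_{\mf f}$
is the pointwise stabilizer of a facet. It covers $(\hat P_{\mf f} \cap L,\tau)$, and its Hecke
algebra is an affine Hecke algebra with torus $X_\nr (L) \sigma$ \cite{Mor}, \cite[\S 3]{Sol1}.
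By \cite[Theorem 3.3]{BHK} and \cite[(3.57) and (4.96)]{Opd1}, the Plancherel density on its
unitary principal series is the displayed product times
$\dim (\tau) \vol (\hat P_{\mf f})^{-1} \mr d t$, where $\mr d t$ has mass one. For $L$ itself
the density is $\dim (\tau) \vol (\hat P_{\mf f} \cap L)^{-1} \mr d t$. The groups
$\hat P_{\mf f}$ and $\hat P_{\mf f} \cap L$ have the same finite reductive quotient, so by
\eqref{eq:vol} their volumes agree.
\end{proof}

Let $R(G)$ be the complexified Grothendieck group of finite length representations. Normalized
induction and Jacquet restriction give maps $i_M : R(M) \to R(G)$ and $r_P : R(G) \to R(M)$. The
map $i_M$ is independent of $P$ and $W(M)$-invariant \cite[Lemma 5.4]{BDK}. We put
\[
\overline R (G) = R(G) \big/ \sum\nolimits_{M \neq G} i_M R(M)
\]
and write $[x]$ for the class of $x$. This space is graded by the characters of $A_G$, and the
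coefficient of a supercuspidal representation is well-defined on it. For a Levi subgroup $L$
with $\dim A_L \geq \dim A_M$, the geometric lemma \cite[Lemma 5.4]{BDK} becomes
\begin{equation}\label{eq:geom}
[r_P \, i_L \, y] = \begin{cases}
\sum_{w \in W(M)} [w y] & \text{if } L = M, \\
0 & \text{if $L$ is not conjugate to } M .
\end{cases}
\end{equation}

\section{Langlands parameters}

All L-parameters will be unramified. Let $\Fr$ be a geometric Frobenius element and $\theta$ the
finite order automorphism by which it acts on $G^\vee$. The Lie algebras of
$G^\vee, P^\vee, M^\vee, U^\vee$ are denoted $\mf g, \mf p, \mf m, \mf u$. Up to conjugacy, a
parameter is the same as a pair $\phi = (s,N)$ with $s \in G^\vee \theta$ semisimple and $N \in V$,
where
\[
H = Z_{G^\vee}(s), \qquad \mf h = \Lie H, \qquad V = \{ v \in \mf g : \Ad (s) v = q^{-1} v \} .
\]
Indeed, write the polar decomposition of $s$ as $s_c \, q^{-h/2}$, with $s_c$ compact and
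$h \in \mf g$. Every $v \in V$ lies in an $s_c$-fixed $\mf{sl}_2$-triple $(v,h_v,v^-)$ which
commutes with
\[
\xi_v := h - h_v \in \mf h .
\]
The parameter $(s,v)$ is given on $SL_2 (\C)$ by this triple, and it sends $\Fr$ to
$s_c \, q^{-\xi_v / 2}$. It is bounded if and only if $\xi_v = 0$. It is discrete if and only if
its centralizer has identity component $Z(G^\vee)^{\theta,\circ}$, and then $\xi_v$ is central.

\begin{lem}\label{lem:sl2}
Let $\phi = (s,v)$ and consider $\ad v : \mf h \to V$.
\enuma{
\item On the $j$-eigenspaces of $\ad \xi_v$ this map is injective if $j > 0$ and surjective if
$j \leq 0$.
\item If $[\mf h,v] \neq V$, then $\tr (\ad \xi_v | V) > \tr (\ad \xi_v | \mf h)$.
\item If $\xi_v$ is central, then $[\mf h,v] = V$ and $Z_H (v) = Z_{G^\vee}(\phi)$.
}
\end{lem}
\begin{proof}
(a) The $j$-eigenspace of $\ad \xi_v$ in $\mf g^{s_c}$ is an $\mf{sl}_2$-module, and our map is
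its raising operator from weight $-j$ to weight $2-j$.

(b) The difference is $\sum_j j (\dim V(j) - \dim \mf h (j))$, summed over these eigenspaces. By
(a) no term is negative, and the cokernel gives a positive term.

(c) The first claim follows from (a). An element of $Z_H (v)$ fixes $s_c, h, \xi_v$ and $v$,
hence the whole triple. The other inclusion is clear.
\end{proof}

The group $H$ has finitely many orbits in $V$ \cite[\S 5.4]{KaLu}, so exactly one is open. When
$G$ has compact centre, that and Lemma \ref{lem:sl2}.c imply:
\begin{equation}\label{eq:open}
\begin{array}{l}
\dim V \leq \dim \mf h, \text{ with equality if and only if some $(s,N)$ is discrete;}\\
\text{in that case these $N$ form the open orbit, and } Z_H (N) = S^\sharp_{(s,N)} .
\end{array}
\end{equation}

Let $\mc A_\phi$ be the component group of the preimage of $Z_{G^\vee}(\phi)/Z(G^\vee)^\theta$
in the simply connected cover $G^\vee_{\mr{sc}}$ of the derived group. An enhancement of $\phi$
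is an irreducible representation of $\mc A_\phi$ on which $Z(G^\vee_{\mr{sc}})$ acts by a fixed
character describing the inner form $\mc G$. If $\phi$ comes from $M$, the enhancements for $M$
are identified with such representations of the subgroup $\mc A_\phi^M \subset \mc A_\phi$ coming
from $Z_{M^\vee}(\phi)$. The next theorem collects known results: \cite[Theorem 1]{Sol1} and
\cite[Definition 7.7]{AMS1} for (a)--(d), \cite[Theorem 3]{Sol2} for (e), and
\cite[Theorem 3]{FOS1} for (f).

\begin{thm}\label{thm:LLC}
There is a bijection $(\phi,\rho) \mapsto \pi (\phi,\rho)$ from the conjugacy classes of enhanced
unramified parameters to the irreducible unipotent $G$-representations, such that:
\enuma{
\item Bounded parameters correspond to tempered representations, and discrete parameters to
essentially square-integrable representations.
\item Replacing $s$ by $zs$, with $z \in Z(G^\vee)^{\theta,\circ}$, twists $\pi (\phi,\rho)$ by
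the unramified character attached to $z$. The torus $A_G$ acts by the unramified character
attached to the image of $s$ in $A_G^\vee$.
\item The supercuspidal representations $\sigma$ of a Levi subgroup $L$ correspond to the
cuspidal enhanced parameters, $W(L)$-equivariantly. If $\pi$ occurs in $i_L \sigma$, then
$\phi_\pi$ and $\phi_\sigma$ have the same $s$ up to conjugacy.
\item For a bounded enhanced parameter $(\phi,\rho^M)$ of $M$,
\[
I_P^G \pi (\phi,\rho^M) = \bigoplus\nolimits_\rho \Hom_{\mc A^M_\phi}(\rho^M,\rho) \otimes
\pi (\phi,\rho) .
\]
\item Let $\eta : \mc G \to \mc G'$ be a central quotient, $(\phi',\rho')$ an enhanced parameter
of $G'$ and $\phi = {}^L \eta \circ \phi'$. Then $\mc A_{\phi'} \subset \mc A_\phi$ and
\[
\eta^* \pi (\phi',\rho') = \bigoplus\nolimits_\rho \Hom_{\mc A_{\phi'}}(\rho',\rho) \otimes
\pi (\phi,\rho) .
\]
\item Formula \eqref{eq:HII} holds for the unitary supercuspidal $\pi (\phi,\rho)$.
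}
\end{thm}

This is the correspondence of \cite[Theorem 2.1]{FOS2}. The additional choices made there play no
role for us. After an unramified twist, a unipotent representation of $G$ or of a Levi subgroup
is trivial on $A_G$. By (b) and (e), this twist and the passage to $G/A_G$ change neither side of
\eqref{eq:HII}. They do not change $\mu$-functions either. So we may assume that $G$ has compact
centre whenever that is convenient.

Let $\pi_{st}(\phi,\rho)$ be the standard representation with Langlands quotient
$\pi (\phi,\rho)$, and put
\[
\Theta_\phi = \sum\nolimits_\rho \dim (\rho) \, \pi_{st}(\phi,\rho) \in R(G) .
\]
This is zero if $\phi$ has no enhancements. We claim that
\begin{equation}\label{eq:theta}
\eta^* \Theta_{\phi'} = \Theta_\phi \text{ if $\phi$ is discrete}, \qquad
[\Theta_\phi] = 0 \text{ if $\phi$ is not discrete}.
\end{equation}
The first formula follows from (e). For the second, let $\phi = (s,N)$. If $\xi_N$ is not
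central, then no $\pi (\phi,\rho)$ is essentially tempered, so every term is properly induced.
Otherwise we can twist $\phi$ to be bounded. If $\Theta_\phi \neq 0$, then $\phi$ comes from a
parameter $\phi_M$ of a proper Levi subgroup $M$, and $\Theta_\phi = i_M \Theta_{\phi_M}$ by (d).

\section{Jacquet modules}

Let $P = MU$ be a standard parabolic subgroup, $\phi = (s,N)$ a parameter for $G$ and $\phi_M$ a
parameter for $M$. We define $\mc P (\phi,\phi_M)$ as the set of $g P^\vee \in G^\vee / P^\vee$
such that $\Ad (g)^{-1} (s,N)$ lies in $P^\vee \theta \times \mf p$ and projects to an
$M^\vee$-conjugate of $\phi_M$. A semisimple element of $P^\vee \theta$ is $U^\vee$-conjugate to
its projection to $M^\vee \theta$. Hence this set is empty unless we can conjugate $\phi$ so that
$\phi_M = (s,N_M)$ with the same $s$, and then
\begin{equation}\label{eq:P}
\mc P (\phi,\phi_M) = \{ g P^\vee : g \in H, \; \Ad (g)^{-1} N \in N_M + \mf u \} .
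\end{equation}
We write $\chi$ for the Euler characteristic of constructible sets. It is additive, and it is
multiplicative for morphisms all of whose fibres have the same Euler characteristic.

The next lemma restates two known facts about graded Hecke algebras. It is the only place where
we look inside the construction of the correspondence.

\begin{lem}\label{lem:weights}
Suppose that $G$ is a Levi subgroup of an adjoint group. Let $Q$ run over the standard parabolic
subgroups of $G$, and $\sigma$ over the supercuspidal unipotent representations of the Levi
factor $L$ of $Q$.
\enuma{
\item The multiplicity of $\sigma$ in $r_Q \Theta_\phi$ is
$\dim (\rho_\sigma) \, \chi (\mc P (\phi,\phi_\sigma))$.
\item A linear combination $x$ of irreducible unipotent $G$-representations is determined by the
multiplicities of all such $\sigma$ in $r_Q x$.
}
\end{lem}
\begin{proof}
Write $\phi_\sigma = (s,N_L)$ and $J = Z_{G^\vee}(s_c)$. The dual of the ambient adjoint group is
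simply connected, so the centralizer of $s_c$ in it is connected \cite[Theorem 8.2]{Ste}. Its
Levi subgroups $J$ and $J \cap L^\vee$ are then connected too. The enhancement $\rho_\sigma$
amounts to a cuspidal local system $\mc L$, of rank $\dim \rho_\sigma$, on the
$(J \cap L^\vee)$-orbit $\mc C$ of $N_L$.

We recall the construction from \cite[\S 4--5]{Sol1} and \cite[Theorem 3.18]{AMS2}. The block of
$(L,\sigma)$ is the module category of an affine Hecke algebra, and the multiplicity of $\sigma$
in $r_Q \pi$ is the dimension of the generalized $\sigma$-weight space. The reduction theorems of
\cite{Lus2}, applied at the unitary part of $\sigma$, identify the representations with cuspidal
support $(L,\sigma)$ with the modules, with one given central character, of Lusztig's graded
Hecke algebra $\mathbb H = \mathbb H (J, J \cap L^\vee, \mc L)$. They preserve the weight spaces
with that unitary part. As $J$ is connected, no R-group appears.

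(a) By Theorem \ref{thm:LLC}.c both sides vanish unless we can take $\phi = (s,N)$. Then the part
of $\Theta_\phi$ with cuspidal support $(L,\sigma)$ corresponds to the total standard module
$E = \bigoplus_\rho \rho \otimes E_\rho$ of \cite[\S 8]{Lus1}. (It is twisted by the
Iwahori--Matsumoto involution, which is what makes the weights below agree with the parameters
of the cuspidal supports.) This module is a specialization of the equivariant homology of
\[
\{ g (J \cap Q^\vee) \in J / J \cap Q^\vee : \Ad (g)^{-1} N \in \mc C + \mf u_Q \} ,
\]
with coefficients in a local system of the same rank as $\mc L$. By
\cite[Proposition 8.6]{Lus1} and \cite[\S 3.34--3.36]{Lus4}, $E$ is the homology of the $s$-fixed
subvariety, and that lives in even degrees. Moreover the component through $g$ contributes only
to one weight, given by the central part of the projection of $g^{-1} s g$ to $L^\vee \theta$.

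Since $\mc C$ is distinguished, this central part determines the projection of
$\Ad (g)^{-1}(s,N)$ up to conjugacy. By \eqref{eq:P}, the components of weight $\sigma$ therefore
make up $\mc P (\phi,\phi_\sigma)$. Their homology has dimension
$\mr{rank} (\mc L) \, \chi (\mc P (\phi,\phi_\sigma))$.

(b) Representations with different cuspidal supports have no $\sigma$ in common. For a single
cuspidal support we use that the formal characters (that is, the weight multiplicities) of the
simple $\mathbb H$-modules are linearly independent. See \cite[Theorem 5.5]{EvMi} or
\cite[Theorem 4.4.2]{BaCi}.
\end{proof}

\begin{prop}\label{prop:jacquet}
Suppose that $G$ has compact centre and that $\phi$ is discrete. Then
\[
[r_P \Theta_\phi] = \sum\nolimits_{\phi_M} \chi (\mc P (\phi,\phi_M)) \, [\Theta_{\phi_M}]
\qquad \text{in } \overline R (M) ,
\]
where $\phi_M$ runs over the $M^\vee$-conjugacy classes of discrete parameters for $M$.
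\end{prop}
\begin{proof}
First let $G$ be adjoint, and take $Q \subset P$ and $\sigma$ as in Lemma \ref{lem:weights}. The
projection $G^\vee / Q^\vee \to G^\vee / P^\vee$ maps $\mc P (\phi,\phi_\sigma)$ into the finite
disjoint union of the nonempty sets $\mc P (\phi,\phi_M)$, with $\phi_M$ discrete or not. Its
fibres over $\mc P (\phi,\phi_M)$ are copies of $\mc P (\phi_M,\phi_\sigma)$. Hence
\[
\chi (\mc P (\phi,\phi_\sigma)) = \sum\nolimits_{\phi_M} \chi (\mc P (\phi,\phi_M)) \,
\chi (\mc P (\phi_M,\phi_\sigma)) .
\]
By Lemma \ref{lem:weights} for $G$ and $M$, this says that
$r_P \Theta_\phi = \sum_{\phi_M} \chi (\mc P (\phi,\phi_M)) \Theta_{\phi_M}$. By
\eqref{eq:theta}, only the discrete $\phi_M$ survive in $\overline R (M)$.

In general, let $\eta$ be the adjoint quotient. As $Z(G)$ is compact, $1 - \theta$ is surjective
on $Z(G^\vee)^\circ$, so $\phi$ is conjugate to some ${}^L \eta \circ \phi'$. The set
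$\mc P (\phi,\phi_M)$ is the disjoint union of the $\mc P (\phi',\phi'_M)$ with $\phi'_M$ above
$\phi_M$. Pullback along $\eta$ commutes with parabolic induction and with $r_P$. By
\eqref{eq:theta} it turns the formula for $\phi'$ into the one for $\phi$.
\end{proof}

\section{Euler characteristics}
\label{sec:euler}

In this section $G$ has compact centre and $P = MU$ is a maximal standard parabolic subgroup.
Then $S = Z(M^\vee)^{\theta,\circ}$ is one-dimensional. Let $\lambda : \C^\times \to S$ be the
isomorphism with positive weights on $\mf u$, and $\dot \lambda \in \Lie S$ its derivative. For a
representation $E$ of $S$ we write $E_+$ for the sum of the positive weight spaces, and
\[
e(E) = \text{the product of the nonzero weights of $\lambda$ on $E$, with multiplicities}.
\]

Identify $A_M$ with $K^\times$ in such a way that the element $a \in A_M$ given by a uniformizer
contracts $U$. Let $\omega (\pi)$ be the scalar by which $a$ acts on an irreducible
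$M$-representation $\pi$. Dual to $A_M \to M$ is a character $\nu$ of $M^\vee$ with kernel
$(M/A_M)^\vee$, which we extend by $\nu (\theta) = 1$. We have $\nu (\lambda (z)) = z^m$ for some
$m > 0$.

Fix a discrete parameter $\phi_M = (s,N_M)$ for $M$. Then $\xi_{N_M} = c \dot \lambda$ with
$c \in \R$. By Theorem \ref{thm:LLC}.b, every $\pi$ with parameter $\phi_M$ satisfies
\begin{equation}\label{eq:omega}
\omega (\pi) = \nu (s) \quad \text{and} \quad |\omega (\pi)| = q^{-mc/2} .
\end{equation}
The group $Z_M := Z_{M^\vee}(\phi_M)$ has identity component $S$. By Lemma \ref{lem:sl2}.c for $M$,
\begin{equation}\label{eq:ZM}
Z_M = Z_{H \cap M^\vee}(N_M) \quad \text{and} \quad
\dim (\mf h \cap \mf m) - \dim (V \cap \mf m) = 1 .
\end{equation}

For the rest of this section we assume that $c > 0$ and $\dim V = \dim \mf h$. Let $\phi = (s,N)$
be the discrete parameter for $G$ provided by \eqref{eq:open}. Fix bases of $\mf h$ and $V$, and put
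\[
\Delta (v) = \det (\ad v : \mf h \to V), \qquad
\kappa (g) = \det (\Ad (g) | V) \det (\Ad (g) | \mf h)^{-1} \quad (g \in H) .
\]
Then $\Delta (\Ad (g) v) = \kappa (g) \Delta (v)$, and $\{ \Delta \neq 0 \}$ is the $H$-orbit of
$N$. Write $\mf h^1 = \ker (\mr d \kappa)$. If $\Delta (v) = 0$, then $\mr d \kappa (\xi_v) > 0$
by Lemma \ref{lem:sl2}.b. Since $\xi_v$ commutes with $v$, we obtain
\begin{equation}\label{eq:boundary}
[\mf h^1, v] = [\mf h,v] \quad \text{whenever } \Delta (v) = 0 .
\end{equation}
The point $N_M$ is fixed by $S$, so $\Delta (N_M) = 0$. As $c > 0$, it follows that
$\kappa (\lambda (z)) = z^d$ with $d > 0$.

\begin{lem}\label{lem:milnor}
The variety $F = \{ x \in V_+ : \Delta (N_M + x) = 1 \}$ has Euler characteristic
$d \, e(\mf h) / e(V)$.
\end{lem}
\begin{proof}
The polynomial $\Delta (N_M + x)$ is homogeneous of degree $d$ for the action of $\lambda$, which
we write as $z \cdot x$. So $1$ is a regular value and $F$ is smooth. We will trivialize its
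tangent bundle and count the critical points of a function on it.

Let $\mf k = \{ X \in \mf h^1 : [X,N_M] \in V_+ \}$ and let $\mf c$ be an $S$-stable complement in
$\mf h^1$, so that $\mf h = \Lie S \oplus \mf k \oplus \mf c$. By Lemma \ref{lem:sl2}.a the map
$X \mapsto [X,N_M]$ is an $S$-isomorphism $\mf c \to V/V_+$. By \eqref{eq:ZM} the weight zero does
not occur in $\mf k$. Thus
\begin{equation}\label{eq:k}
k := \dim \mf k = \dim V_+ - 1 \quad \text{and} \quad e(\mf k) / e(V_+) = e(\mf h) / e(V) .
\end{equation}
The determinant of $\mf c \to V/V_+$, $X \mapsto [X,N_M + x]$ is an $S$-invariant polynomial in
$x \in V_+$, hence a nonzero constant. So for $X \in \mf k$ and $x \in V_+$ there is a unique
$X' \in X + \mf c$ such that
\[
\zeta_X (x) := [X', N_M + x] \quad \text{lies in } V_+ .
\]
The $\zeta_X$ are polynomial vector fields on $V_+$, linear in $X$. They satisfy
$\zeta_{z \cdot X}(z \cdot x) = z \cdot \zeta_X (x)$, and their values at $x$ make up
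$[\mf h^1, N_M + x] \cap V_+$. We need two consequences.
\begin{enumerate}[(i)]
\item For $x \in F$, the map $X \mapsto \zeta_X (x)$ is an isomorphism $\mf k \to T_x F$. Indeed,
it is injective and $\mf h^1$ annihilates $\Delta$.
\item If $\Delta (N_M + x) = 0$, then by \eqref{eq:boundary} the Euler vector
$[\dot \lambda, x] = [\dot \lambda, N_M + x]$ equals $\zeta_X (x)$ for some $X \in \mf k$.
\end{enumerate}

Choose coordinates $x_i$ on $V_+$, of weights $w_i$. Let $n$ be a common multiple of the $w_i$
which exceeds all weights of $\mf k$, and put $f(x) = \sum_i |x_i|^{2n/w_i}$. With $\partial f$
the $(1,0)$-part of $\mr d f$, we define a smooth map
\[
\Psi : V_+ \to \C \oplus \mf k^*, \qquad
\Psi (x) = \big( \Delta (N_M + x), \; X \mapsto \partial f_x (\zeta_X (x)) \big) .
\]
The value of $\partial f_x$ on the Euler vector is $n f(x)$, so by (ii) $\Psi$ vanishes only at
$0$. Replacing $x$ by $z \cdot x$ multiplies the first coordinate of $\Psi$ by $z^d$, and the
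coordinate for an $X$ of weight $j$ by $|z|^{2n} z^{-j}$. Taking $z > 0$ we see that $\Psi$ is
proper. Taking $|z| = 1$ we see that it is equivariant for the circle, acting on $\C$ with
weight $d$.

Now we compute $\deg \Psi$ in two ways. The equivariant Thom class of the target pulls back to
$\deg \Psi$ times that of the source. The restriction of either class to the origin is given by
the product of the weights, so
\[
\deg (\Psi) \, e(V_+) = d \, e(\mf k^*) = (-1)^k d \, e(\mf k) .
\]
On the other hand, $\deg \Psi$ is the degree of the restriction $F \to \{1\} \times \mf k^*$. By
(i) this restriction is the form $\partial (f|_F)$, written in a complex trivialization of
$T^* F$. Up to a conjugate-linear isomorphism, which changes orientations by $(-1)^k$, that is
the gradient of $f|_F$. The function $f|_F$ is proper and nonnegative, and its critical set
$\Psi^{-1}(1,0)$ is compact. The Poincar\'e--Hopf theorem, applied to a large sublevel set, gives
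$\deg \Psi = (-1)^k \chi (F)$. We conclude with \eqref{eq:k}.
\end{proof}

\begin{prop}\label{prop:euler}
If $c > 0$ and $\dim V = \dim \mf h$, then
\[
\frac{\chi (\mc P (\phi,\phi_M))}{|S_\phi^\sharp|} = \frac{1}{|\pi_0 (Z_M)|} \,
\frac{e(\mf h)}{e(V)} .
\]
\end{prop}
\begin{proof}
Consider $Y = \{ g \in H : \Ad (g)^{-1} N \in N_M + F \}$. By \eqref{eq:open} every fibre of
$Y \to F$ has $|S_\phi^\sharp|$ points. The map $Y \to \mc P (\phi,\phi_M)$,
$g \mapsto g P^\vee$ is surjective by \eqref{eq:P}, because we can rescale $\Delta$ with $S$. By
\eqref{eq:ZM} its fibres are cosets of $\ker (\kappa |_{Z_M}) \ltimes (H \cap U^\vee)$. The first
factor has order $d \, |\pi_0 (Z_M)|$ and the second is an affine space. Hence
\[
|S_\phi^\sharp| \, \chi (F) = \chi (Y) = d \, |\pi_0 (Z_M)| \, \chi (\mc P (\phi,\phi_M)) .
\]
Now apply Lemma \ref{lem:milnor}.
\end{proof}

As an illustration, take the subregular parameter of $G_2$. Here $H = GL_2 (\C)$, $V$ is the
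space of binary cubic forms, $|S_\phi^\sharp| = 6$ and $Z_M$ is connected. The nonzero weights of
$\mf h$ are $\pm 1$. For $N_M = x^2 y$ the weights of $V$ are $-1,0,1,2$, and $\mc P (\phi,\phi_M)$
consists of the three roots of $N$, so both sides equal $1/2$. For $N_M = x^3$ the weights are
$0,1,2,3$, and $\mc P (\phi,\phi_M)$ is the complement of those roots in $\mathbb P^1$, so both
sides equal $-1/6$.

\section{Harish-Chandra's $\mu$-functions}

We use the functions $\Gamma$ and $\Gamma^*$ of Appendix \ref{sec:A}, which express
$\gamma$-factors in terms of $s$. Let $\phi_M = (s,N_M)$ be as in Section \ref{sec:euler}, without
assumptions on $c$ or $\dim V$. An eigenvector of $\Ad (s)$ in $\mf g / \mf m$, with eigenvalue $x$
and weight $j$, contributes $\gamma_1 (z^j x)$ to $\Gamma (\lambda (z) s, \mf g / \mf m)$. The
function $\gamma_1$ has a simple zero at $1$, a simple pole at $q^{-1}$, and no other zeros or
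poles in $\C^\times$. With \eqref{eq:ZM} and $1 - z^j \sim j (1-z)$, we find
\begin{equation}\label{eq:leading}
\Gamma (\lambda (z) s, \mf g / \mf m) \sim \Gamma^* (s,\mf g / \mf m) \, \frac{e(\mf h)}{e(V)} \,
(1-z)^{\dim \mf h - \dim V - 1} \qquad (z \to 1) .
\end{equation}
By \eqref{eq:open} there is at most a simple pole, and it occurs exactly when
$\dim V = \dim \mf h$.

\begin{prop}\label{prop:mu}
Let $G$ and $M$ be arbitrary, and let $\pi$ be an essentially square-integrable unipotent
$M$-representation with parameter $(s,N_M)$. Then $\mu_M^G (\pi) = \Gamma (s,\mf g / \mf m)$, as
rational functions on $X_\nr (M) \pi$.
\end{prop}
\begin{proof}
By \eqref{eq:mult} and Theorem \ref{thm:LLC}.c we may assume that $\pi$ is supercuspidal. By Lemma
\ref{lem:hecke} and \eqref{eq:pair}, both sides tend to $1$ at infinity along a regular cocharacter
of $Z(M^\vee)^{\theta,\circ}$. So it suffices to show that their ratio is constant. Both sides
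factor over the Levi subgroups in which $M$ is maximal, and that brings us to the situation of
Section \ref{sec:euler}.

Now $\Gamma / \mu_M^G$ is a rational function of one variable, equal to $1$ at $0$ and $\infty$.
It is real on the circle $|\omega| = 1$, by Lemma \ref{lem:gamma}.a. By reflection in that circle,
we only have to exclude poles at points $\pi$ with $0 < |\omega (\pi)| \leq 1$. By Lemma
\ref{lem:hecke} the zeros of $\mu_M^G$ are double and lie on the circle. We also use two results
of Harish-Chandra and Silberger \cite[\S 5.4]{Sil}:
\begin{itemize}
\item if $I_P^G (\pi)$ has a square-integrable subquotient, then $\mu_M^G$ has a pole at $\pi$;
\item if $\mu_M^G (\pi) = 0$, then $W(M)$ has order two and fixes $\pi$, and $I_P^G (\pi)$ is
irreducible.
\end{itemize}

Let $|\omega (\pi)| < 1$ and suppose that $\Gamma$ has a pole at $\pi$. This pole is simple, and
$\dim V = \dim \mf h$. By Propositions \ref{prop:euler} and \ref{prop:jacquet}, $\pi$ occurs in
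$r_P \Theta_\phi$ for a discrete $\phi$. Hence $I_P^G (\pi)$ has a square-integrable subquotient,
and $\mu_M^G$ has a pole at $\pi$ as well.

Let $|\omega (\pi)| = 1$, so that $\phi_\pi$ is bounded. By \eqref{eq:leading} and Lemma
\ref{lem:sl2}.c, $\Gamma$ vanishes at $\pi$ to order $\dim Z_{G^\vee}(\phi_\pi) - 1$. The reductive
group $Z_{G^\vee}(\phi_\pi)$ has maximal torus $S$, so this order is $0$ or $2$. The ratio could
only have a pole if $\mu_M^G (\pi) = 0$ and $Z_{G^\vee}(\phi_\pi)^\circ = S$. In that case
$\mc A_{\phi_\pi} / \mc A^M_{\phi_\pi}$ is the stabilizer of $\phi_\pi$ in $W(M)$. By Theorem
\ref{thm:LLC}.c it has order two and fixes $\rho_\pi$. Then $\rho_\pi$ has two extensions to
$\mc A_{\phi_\pi}$, and by Theorem \ref{thm:LLC}.d $I_P^G (\pi)$ is reducible. This contradicts
$\mu_M^G (\pi) = 0$.
\end{proof}

\section{Computation of formal degrees}

In this section $G$ has compact centre, and $\delta$ runs over its finitely many irreducible
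square-integrable unipotent representations.

\subsection{A residue formula} \

Let $P = MU$ be maximal. The function $\omega$ is a local coordinate on each $X_\nr (M)$-orbit. On
the orbits of essentially square-integrable unipotent representations $\mu_M^G$ has only simple
poles, by Proposition \ref{prop:mu} and \eqref{eq:leading}.

\begin{lem}\label{lem:residue}
In $\overline R (M)$ we have
\[
\sum_\delta \fdeg (\delta) \, [r_P \delta] = - \frac{q^{1/2}}{q-1} \sum_\pi \fdeg (\pi) \,
\Res_\pi \Big( \mu_M^G \, \frac{\mr d \omega}{\omega} \Big) \, [\pi] ,
\]
where $\pi$ runs over the essentially square-integrable unipotent $M$-representations with
$|\omega (\pi)| < 1$.
\end{lem}
\begin{proof}
Write the difference of the two sides as a finite sum $\sum_{u \in \C^\times} x_u$. Here $x_u$
lies in the span $\overline R_u$ of the classes of the irreducible unipotent representations with
$\omega = u$. Fix $u_0$. The finite group $\{ t \in X_\nr (M) : t(a) = 1 \}$ acts on the linear
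forms on $\overline R_{u_0}$, and it suffices to prove that $\Lambda (x_{u_0}) = 0$ for every
eigenvector $\Lambda$.

Extend the eigencharacter to an algebraic character $\beta$ of $X_\nr (M)$. Then extend $\Lambda$
to $\overline R (M)$ by $\Lambda (t \otimes \pi) = \beta (t) \Lambda (\pi)$, and by zero on the
non-unipotent blocks. As a form on $R(M)$, it is supported on finitely many blocks, regular in
unramified twists and zero on properly induced representations. By the trace Paley--Wiener
theorem \cite[Theorem 1.2]{BDK}, $\Lambda (\pi) = \tr \pi (\varphi)$ for some
$\varphi \in C_c^\infty (M)$. The translate $\varphi_n$ of $\varphi$ by $a^n$ has trace
$\Lambda_n (\pi) := \omega (\pi)^n \Lambda (\pi)$.

Take a compact open subgroup $C \subset G$ with an Iwahori decomposition, such that $\varphi$ is
$(C \cap M)$-biinvariant. For large $n$ the support of $\varphi_n$ contracts $C \cap U$ and expands
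$C \cap \overline U$. Jacquet's lemma, as in \cite{Cas} and \cite[\S 5]{BDK}, then provides
$f_n \in C_c^\infty (G)$, supported in $C a^n \mr{supp}(\varphi) C$, such that
\[
\tr \pi' (f_n) = \Lambda_n (r_P \pi') \quad \text{for all } \pi' \in R(G) .
\]
For large $n$ we have $f_n (1) = 0$. We insert $f_n$ in \eqref{eq:plancherel}. By \eqref{eq:geom}
only the Levi subgroups $G$ and $M$ contribute, and
\[
0 = \sum_\delta \fdeg (\delta) \Lambda_n (r_P \delta) +
\int_{\Pi_2 (M)} \Lambda_n (\pi) \, \mu_M^G (\pi) \, \fdeg (\pi) \, \mr d \mc O (\pi) .
\]
The integral runs over finitely many circles $|\omega| = 1$, and by \eqref{eq:vol}
\[
\mr d \mc O = \frac{q^{1/2}}{q-1} \, \frac{\mr d \omega}{2 \pi i \, \omega} .
\]
For large $n$ the integrand is regular at $\omega = 0$. Cauchy's theorem now gives
$\sum_u u^n \Lambda (x_u) = 0$ for all large $n$. Hence every $\Lambda (x_u)$ vanishes.
\end{proof}

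\subsection{Detection by maximal parabolic subgroups} \

\begin{lem}\label{lem:detect}
Let $x \in R(G)$ be a linear combination of irreducible square-integrable representations, with
$[r_P x] = 0$ for all maximal parabolic subgroups $P$. Then only supercuspidal representations
occur in $x$.
\end{lem}
\begin{proof}
First we show that $[r_P x] = 0$ for every proper $P = MU$, by induction on $\dim A_M$. Let
$\dim A_M \geq 2$, and let $P,P'$ be adjacent parabolic subgroups with Levi factor $M$. Both lie in
a proper parabolic subgroup $Q$, in whose Levi factor $M$ is maximal. By induction $r_Q x$ is a sum
of properly induced elements. The right hand side of \eqref{eq:geom} does not involve the
parabolic subgroup, so $[r_P x] = [r_{P'} x]$. A chain of adjacent parabolic subgroups then gives
$[r_P x] = [r_{\overline P} x]$. By Casselman's criterion these two elements involve disjoint sets
of characters of $A_M$, so both vanish.

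Next we show that $y = r_P x$ is zero in $R(M)$. We know that $[r_Q y] = 0$ for all parabolic
subgroups $Q$ of $M$, including $M$. Suppose that $y = \sum_L i_L \, y_L$, summed over nonconjugate
Levi subgroups $L \subset M$ with $\dim A_L \geq k$. This holds for $k = \dim A_M$. We may take
$y_L$ invariant under $N_M (L)$. If $Q$ has Levi factor $L$ and $\dim A_L = k$, then
\eqref{eq:geom} gives
\[
0 = [r_Q y] = |N_M (L)/L| \, [y_L] .
\]
So we can replace $k$ by $k+1$, and eventually $y = 0$.

It follows that $x$ is fixed by the involution $D_G = \sum_P (-1)^{\dim A_M} i_M r_P$, summed over
the standard $P$. By \cite[Th\'eor\`eme 1.7 and Corollaire 3.9]{Aub}, $D_G$ permutes the
irreducible representations up to signs, and $r_P D_G = \pm D_M r_{\overline P}$. If $\pi$ occurs
in $x$, then both $\pi$ and $\pm D_G \pi$ are therefore square-integrable. Thus every character of
$A_M$ in $r_{\overline P} \pi$ satisfies Casselman's criterion for both $\overline P$ and $P$. That
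is impossible for $P \neq G$, so $\pi$ is supercuspidal.
\end{proof}

\subsection{The induction} \

\begin{proof}[Proof of Theorem \ref{thm:main}.a]
We use induction on the semisimple $K$-rank, and we may assume that $G$ has compact centre. Let
$d'(\delta)$ be the right hand side of \eqref{eq:HII}. By Lemma \ref{lem:gamma}.b
\[
\sum_\delta d'(\delta) \, \delta = \sum_{\phi = (s,N) \text{ discrete}}
\frac{\Gamma^* (s,\mf g)}{|S_\phi^\sharp|} \, \Theta_\phi .
\]
Let $P = MU$ be maximal and standard. We apply Proposition \ref{prop:jacquet} to this sum. By
Casselman's criterion and \eqref{eq:omega}, the $\phi_M$ with $c \leq 0$ can be omitted. By
\eqref{eq:open}, a given $\phi_M = (s,N_M)$ meets exactly one discrete $\phi$ if
$\dim V = \dim \mf h$, and none otherwise. So Proposition \ref{prop:euler} yields
\begin{equation}\label{eq:final}
\sum_\delta d'(\delta) \, [r_P \delta] = \sum_{\phi_M} \frac{\Gamma^* (s,\mf g)}{|\pi_0 (Z_M)|} \,
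\frac{e(\mf h)}{e(V)} \, [\Theta_{\phi_M}] ,
\end{equation}
summed over the discrete $\phi_M = (s,N_M)$ with $c > 0$ and $\dim V = \dim \mf h$.

By Proposition \ref{prop:mu} and \eqref{eq:leading}, these $\phi_M$ are precisely the parameters of
the $\pi$ that contribute to Lemma \ref{lem:residue}. Along $\lambda (z) s$ we have
$\mr d \omega / \omega = m \, \mr d z / z$, so for such a $\pi$
\[
- \Res_\pi \Big( \mu_M^G \, \frac{\mr d \omega}{\omega} \Big) =
m \, \Gamma^* (s,\mf g / \mf m) \, \frac{e(\mf h)}{e(V)} .
\]
The group $S^\sharp_{\phi_M} = \ker (\nu |_{Z_M})$ has order $m \, |\pi_0 (Z_M)|$. The inductive
hypothesis therefore says that
\[
\fdeg (\pi) = \frac{\dim (\rho_\pi)}{m \, |\pi_0 (Z_M)|} \, \Gamma^* (s, \mf m / \Lie S) .
\]
Finally $q^{1/2} / (q-1) = \Gamma^* (s,\Lie S)$. As $\Gamma^*$ is multiplicative, the product of
these three numbers is
\[
\dim (\rho_\pi) \, \frac{\Gamma^* (s,\mf g)}{|\pi_0 (Z_M)|} \, \frac{e(\mf h)}{e(V)} .
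\]
Hence Lemma \ref{lem:residue} and \eqref{eq:final} have the same right hand side. Now Lemma
\ref{lem:detect} applies to $\sum_\delta (\fdeg (\delta) - d'(\delta)) \, \delta$, and it shows that
$\fdeg (\delta) = d'(\delta)$ for every non-supercuspidal $\delta$. For supercuspidal $\delta$ this
is Theorem \ref{thm:LLC}.f.
\end{proof}

\section{Extension to tempered representations}

\begin{proof}[Proof of Theorem \ref{thm:main}.b]
By \eqref{eq:plancherel} the Plancherel density is $\mu_M^G (\pi) \, \fdeg (\pi) \, \mr d \mc O (\pi)$.
Part (a), Proposition \ref{prop:mu} and Lemma \ref{lem:gamma}.a give
\begin{align*}
\fdeg (\pi) & = \pm \dim (\rho_\pi) \, |S^\sharp_{\phi_\pi}|^{-1} \,
\gamma (0,\Ad_{M^\vee} \circ \phi_\pi,\psi) , \\
\mu_M^G (\pi) & = \pm \gamma (0, (\mf g / \mf m) \circ \phi_\pi, \psi) .
\end{align*}
The second formula holds first for generic $\pi \in \mc O$, and then on all of $\mc O$ by
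continuity. Since $\Ad_{G^\vee,M^\vee} = \Ad_{M^\vee} \oplus \mf g / \mf m$, the product of the two
$\gamma$-factors is $\gamma (0,\Ad_{G^\vee,M^\vee} \circ \phi_\pi,\psi)$.
\end{proof}

\appendix
\section{Adjoint $\gamma$-factors}
\label{sec:A}

We record some standard formulas; compare \cite{GrRe} and \cite[Appendix A]{FOS2}. For an
orthogonal representation $\mf v$ of $M^\vee \rtimes \langle \theta \rangle$ and a semisimple
$s \in M^\vee \theta$, put
\[
\gamma_1 (x) = q^{-1/2} \frac{1-x}{1 - q^{-1} x^{-1}}, \qquad
\Gamma_y (s,\mf v) = \prod\nolimits_x \gamma_1 (y x) ,
\]
where $x$ runs over the eigenvalues of $s$ on $\mf v$, with multiplicities. We write
$\Gamma = \Gamma_1$, a rational function of $s$. We let $\Gamma^* (s,\mf v)$ be the leading
coefficient in the expansion of $\Gamma_y (s,\mf v)$ in powers of $1-y$. Both are multiplicative in
$\mf v$, and for the trivial representation $\Gamma^* = q^{1/2}/(q-1)$. Since
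$\mf g / \mf m \cong \mf u \oplus \mf u^*$ and $\gamma_1 (x) \gamma_1 (x^{-1}) = \mu_q (x)$,
\begin{equation}\label{eq:pair}
\Gamma (s,\mf g / \mf m) = \det \mu_q (\Ad (s) | \mf u) .
\end{equation}

\begin{lem}\label{lem:gamma}
Let $\phi = (s,N)$ be a parameter for $M$.
\enuma{
\item If $\phi$ is bounded, then
$\gamma (0,\mf v \circ \phi,\psi) = \pm \lim_{y \to 1} \Gamma_y (s,\mf v)$. This is a real number,
and it varies continuously under unitary unramified twists of $\phi$.
\item If $\phi$ is discrete, then
$|\gamma (0,\Ad_{M^\vee} \circ \phi,\psi)| = \Gamma^* (s, \mf m / \Lie Z(M^\vee)^\theta)$.
}
\end{lem}
\begin{proof}
(a) Decompose $\mf v \circ \phi$ into summands $(u,n)$, on which $SL_2 (\C)$ acts as
$\mr{Sym}^n$ and $\phi (\Fr)$ acts as a scalar $u$ with $|u| = 1$. On such a summand $s$ has the
eigenvalues $u q^{i - n/2}$ with $0 \leq i \leq n$. Its contribution to $\Gamma_y$ telescopes to
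\begin{equation}\label{eq:block}
q^{-(n+1)/2} \cdot (-y u q^{1/2})^n \, \frac{1 - y u q^{-n/2}}{1 - (yu)^{-1} q^{-1-n/2}} .
\end{equation}
For $y = q^{-t}$ and $\psi_0$ of order $0$, the expression after the dot is by definition
$\gamma (t,(u,n),\psi_0)$. Passing from $\psi_0$ to $\psi$ multiplies the $\gamma$-factor of the
self-dual representation $\mf v \circ \phi$ at $t = 0$ by $\pm q^{-\dim \mf v / 2}$
\cite[Lemma 1.3]{HII}. This proves the formula. The denominator in \eqref{eq:block} does not vanish
for $y = 1$ and $|u| = 1$, which gives continuity. The summands $(u,n)$ and $(\bar u,n)$ occur
equally often, so the value is real.

(b) Twisting by $Z(M^\vee)^{\theta,\circ}$ changes neither side, so we may take $\phi$ bounded. By
discreteness $(1,0)$ does not occur, so no factor \eqref{eq:block} vanishes at $y = 1$. The factors
with $u \neq \pm 1$ come in complex conjugate pairs, and those with $u = -1$ are positive. A
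summand $(1,n)$ gives the sign $(-1)^n$. For odd $n$ it is symplectic, so it has even multiplicity
in an orthogonal representation. Thus the product is positive.
\end{proof}

\end{document}
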